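\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ov}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Simulation of BSDEs with jumps in polynomial time\\ by sparse Wiener chaos expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

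\begin{abstract}
Wiener chaos schemes return the entire solution $(Y,Z,U)$ of a non-Markovian BSDE in closed form, but the number of coefficients they use grows faster than any power of the inverse accuracy $1/\varepsilon$. We remove this growth for BSDEs with jumps whose data are Gevrey regular of order $s<3/2$, with no smallness condition on the horizon or the driver. For every $\delta>0$, an explicit sparse scheme reaches accuracy $\varepsilon$ with $O(\varepsilon^{-2-\delta})$ basis functions, $O(\varepsilon^{-2-\delta})$ evaluations of the terminal condition and $O(\varepsilon^{-6-\delta})$ operations. The threshold and the size of the basis are sharp: no basis chosen in advance can do with $o(\varepsilon^{-2})$ elements, and for $s>3/2$ none can do with polynomially many.
\end{abstract}

\section{Introduction}

We consider the backward stochastic differential equation (BSDE)
\begin{equation}\label{eq:main}
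Y_t=\xi+\int_t^T f(r,Y_r,Z_r,U_r)\,dr-\int_t^T Z_r\,dB_r-\int_{]t,T]}U_r\,d\tilde N_r,\qquad 0\le t\le T.
\end{equation}
Here $B$ is a real Brownian motion, $N$ is an independent Poisson process of intensity $\kappa>0$, and $\tilde N_t=N_t-\kappa t$. The terminal condition $\xi$ may depend on the whole path of $(B,N)$. For Lipschitz $f$ and square integrable $\xi$ the equation has a unique solution \cite{TL}.

Our aim is to decide when $(Y,Z,U)$ can be computed by chaos expansion at a cost polynomial in the inverse accuracy. Most numerical methods for BSDEs use a finite-dimensional Markov state. This is the case for the dynamic programming schemes of \cite{BT,GLW} and, with jumps, of \cite{BE}. It is also the case for multilevel Picard methods \cite{EHJK,NW}, which compute values at given points and have polynomial cost for large classes of semilinear PDEs. For general $\xi$, Briand and Labart \cite{BL} combined Picard's iterations with a truncated Wiener chaos expansion, and Geiss and Labart \cite{GL} extended their method to \eqref{eq:main}. Later work on the non-Markovian case includes \cite{DD,JP,WWZ}.

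The schemes of \cite{BL,GL} keep all polynomials of degree at most $p$ in the increments on a grid of $n$ steps. To reach accuracy $\varepsilon$, one lets $n$ grow like a power of $1/\varepsilon$ and $p$ tend to infinity. The number of coefficients, of order $n^p/p!$, is then superpolynomial. We do not know of an earlier algebraic rate in the number of coefficients for a chaos scheme for BSDEs.

We keep the forward Picard scheme of \cite{GL} and change the basis. The chaos is built on the Haar system, and we retain an explicit set $\Lambda_n$ of $n^{1+o(1)}$ polynomials, which does not depend on the data. Theorems \ref{thm:upper} and \ref{thm:lower} give the following picture for data of Gevrey order $s$, where $s=1$ corresponds to analytic data.
\begin{itemize}
\item If $s<3/2$, the error on $(Y,Z,U)$ is $n^{-1/2+o(1)}$. The scheme evaluates $\xi$ only $n^{1+o(1)}$ times, about as often as plain Monte Carlo does to compute the single number $\e\xi$ to the same accuracy.
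\item No $n$-dimensional space, made of polynomials or not, gives a worst-case error smaller than $cn^{-1/2}$.
\item If $s>3/2$, no sequence of $n$-dimensional spaces gives an algebraic rate.
\end{itemize}

The main difficulty is to control Malliavin derivatives of all orders, uniformly along Picard's iterations. Since $Z$ is a derivative of $Y$, each iteration seems to lose one derivative. We recover it by estimating the two highest factors of each Fa\`a di Bruno term in a BMO norm. A second difficulty is that moving a jump time is not a small perturbation of the path in the uniform norm. We handle it by dominating the derivatives in the jump directions by measures. The lack of hypercontractivity on the Poisson space, which was the obstacle in \cite{GL}, plays no role, because we never use more than two moments of a chaos.

Several ideas come from elsewhere. Sparse truncations of Wiener chaos were used in computations in \cite{HLRZ}. Deriving weighted summability of Hermite coefficients from mixed derivatives in a localized basis is due to Bachmayr, Cohen, DeVore and Migliorati \cite{BCDM}, for elliptic PDEs; see \cite{ADFST} for a forward equation driven by Brownian motion. Gevrey dependence on parameters is studied for elliptic problems in \cite{CL,HSS}. Our Monte Carlo step adapts Christoffel sampling \cite{CM} and iterated control variates \cite{GM,Kr}.

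Our regularity assumption is not implied by that of \cite{GL}, and it does not cover general SDEs with multiplicative noise. The case $s=3/2$ is left open, and we do not claim that the operation count is optimal.

Section \ref{sec:chaos} introduces the sparse expansion and Section \ref{sec:scheme} the scheme. Section \ref{sec:conv} contains the convergence results and Section \ref{sec:impl} the algorithm and its cost. The regularity of Picard's iterates is proved in the appendix.

\subsection{Definitions and notations}

Let $\omega=(B,N)$, let $(\cf_t)$ be its augmented filtration, and write $\e_t=\e(\cdot\mid\cf_t)$.
\begin{itemize}
\item For $\Theta=(Y,Z,U)$ we set $\|\Theta\|^2=\e\sup_{t\le T}|Y_t|^2+\e\int_0^T(|Z_t|^2+\kappa|U_t|^2)\,dt$.
\item $\D$ is the space of c\`adl\`ag paths $x=(x^0,x^1):[0,T]\to\rset^2$, with the uniform norm and the $\sigma$-field generated by the coordinates. We set $e^0_t=(\ind_{[t,T]},0)$ and $e^1_t=(0,\ind_{[t,T]})$.
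\item For $\bh=(h_1,\dots,h_k)\in\D^k$, $\partial_\bh G$ is the $k$-th Fr\'echet derivative of $G$ in the directions $h_1,\dots,h_k$. For $A\subset\{1,\dots,k\}$, $\bh_A=(h_i)_{i\in A}$.
\item For a finite positive measure $\nu$ on $[0,T]^k$, $|\nu|$ is its mass and
\[
\nu[\bh]=\int\prod_{i=1}^k\big(\|h_i^0\|_\infty+|h_i^1(t_i)|\big)\,\nu(dt_1\cdots dt_k).
\]
\end{itemize}

\begin{definition}
Let $s\ge1$ and $R\ge1$. A measurable, infinitely Fr\'echet differentiable map $G:\D\to\rset^d$ belongs to $\cg^s(R)$ if $|G|\le R$ and if, for each $k\ge1$, there is a symmetric measure $\nu_k$ on $[0,T]^k$ such that
\[
|\partial_\bh G(x)|\le\nu_k[\bh]\quad(x\in\D,\ \bh\in\D^k),\qquad |\nu_k|\le R^{k+1}k!^s .
\]
We say that $(\nu_k)$ dominates $G$. A smooth function $\Phi$ on $\rset^d$ belongs to $\cg^s(R)$ if its $k$-th derivative has norm at most $R^{k+1}k!^s$ for every $k\ge0$.
\end{definition}

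For a functional of $B$ alone, this is Gevrey regularity in the uniform norm.

\begin{hypo}[$\mathcal H_s$]\label{hypo}
We have $\xi=g(\omega)$ with $g\in\cg^s(R)$. Moreover $f(t,\cdot)\in\cg^s(R)$ for every $t$, and $|f(t,w)-f(t',w)|\le R|t-t'|^{1/2}$.
\end{hypo}

We shall use Fa\`a di Bruno's formula
\begin{equation}\label{eq:fdb}
\partial_\bh\Phi(G)=\sum_\pi\Phi^{(|\pi|)}(G)\big[\partial_{\bh_A}G,\ A\in\pi\big],
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,k\}$. A sum over the partitions with $m$ blocks, of a function of the block sizes, is a sum over $k_1+\dots+k_m=k$, $k_i\ge1$, with weight $k!/(m!\prod k_i!)$. We also have
\begin{equation}\label{eq:fact}
m!\,k_1!\cdots k_m!\le k!.
\end{equation}
Indeed, a word containing $k_i$ times the letter $i$ can begin with any permutation of the $m$ letters.

\begin{lemma}\label{lem:chain}
If $G$ and $\Phi$ belong to $\cg^s(R)$, then $\Phi(G)\in\cg^s(2R^3)$. Its dominating measures depend only on $s$, $R$ and those of $G$.
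\end{lemma}

\begin{proof}
By \eqref{eq:fdb}, $\Phi(G)$ is dominated by $\sum_\pi R^{|\pi|+1}|\pi|!^s\bigotimes_{A\in\pi}\nu_{|A|}$. By \eqref{eq:fact}, each of the $2^{k-1}$ sequences $(k_1,\dots,k_m)$ contributes at most $R^{3k+1}k!^s$ to its mass.
\end{proof}

\begin{ex}
(i) Let $\Phi$ and $\varphi(t,\cdot)$ belong to $\cg^s(R)$ and let $\varrho$ be a finite measure. Then $\xi=\Phi\big(\int\varphi(t,B_t,N_t)\varrho(dt)\big)$ is admissible, since the inner integral is dominated by multiples of the image of $\varrho$ on the diagonal. The constants depend on $\varrho$ only through its mass, and so not on the number of monitoring dates.

(ii) A measurable functional of $B$ with a bounded holomorphic extension to a strip $\{\|\mathrm{Im}\,x^0\|_\infty<r\}$ is in some $\cg^1(R)$, by Cauchy's estimates. This covers the smooth arithmetic Asian payoffs $\Phi(\log\int_0^Te^{\sigma B_t}dt)$, with $\Phi$ bounded and holomorphic on a strip.
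\end{ex}

In what follows, $C$ denotes a constant that depends only on $s,R,T,\kappa$ and on the exponents appearing in the statement at hand.

\section{Sparse Wiener chaos expansion}\label{sec:chaos}

\subsection{The Haar chaos}

Level $0$ of the Haar basis of $L^2(0,T)$ consists of the constant $T^{-1/2}$, with which we associate the interval $[0,T]$. Level $l\ge1$ consists of $2^{l-1}$ right-continuous functions of mean zero, supported by disjoint intervals $[a,a')$ of length $T2^{1-l}$.

We take two copies of this basis, one of colour $0$ for $B$ and one of colour $1$ for $N$. An index $j$ thus has a colour $c(j)$, a level $l(j)$, a function $\psi_j$ and an interval $I_j$. A \emph{block} $b$ is the set of indices of a given colour and level. A block of level $l$ has at most $2^l$ elements, and $\|\psi_j\|_{L^1}\le\sqrt{2T}\,2^{-l(j)/2}$.

For a finitely supported sequence $\eta=(\eta_j)$, let $\phi^c=\sum_{c(j)=c}\eta_j\psi_j$. The stochastic exponential of $\int\phi^0dB+\kappa^{-1/2}\int\phi^1d\tilde N$ is
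\begin{equation}\label{eq:gen}
\exp\Big(\int_0^t\phi^0dB-\int_0^t\big(\tfrac12(\phi^0)^2+\sqrt\kappa\,\phi^1\big)dr\Big)\prod_{\tau\le t}\Big(1+\frac{\phi^1(\tau)}{\sqrt\kappa}\Big)=\sum_\alpha\frac{\eta^\alpha}{\sqrt{\alpha!}}\,\chi_\alpha(t),
\end{equation}
where $\tau$ runs over the jump times of $N$ and $\alpha$ over the finitely supported multi-indices. This defines martingales $\chi_\alpha(t)$. Their terminal values $\chi_\alpha=\chi_\alpha(T)$ are normalized multiple integrals, and form an orthonormal basis of $L^2(\cf_T)$; see \cite{Ito,LSUV,Pr}. We write $F_\alpha=\e(F\chi_\alpha)$, and $1_j$ for the $j$-th unit multi-index.

Given a finitely supported $d=(d_\alpha)$, set $\Xi^d_t=\sum_\alpha d_\alpha\chi_\alpha(t)$. The linear equation satisfied by \eqref{eq:gen} gives $d\Xi^d_t=Z^d_{t-}dB_t+U^d_{t-}d\tilde N_t$, where
\begin{equation}\label{eq:ZU}
\begin{split}
Z^d_t&=\sum_\alpha d_\alpha\sum_{c(j)=0}\sqrt{\alpha_j}\,\psi_j(t)\chi_{\alpha-1_j}(t),\\
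U^d_t&=\kappa^{-1/2}\sum_\alpha d_\alpha\sum_{c(j)=1}\sqrt{\alpha_j}\,\psi_j(t)\chi_{\alpha-1_j}(t).
\end{split}
\end{equation}

Let $G:\D\to\rset$ be measurable, smooth and bounded, with bounded derivatives. The Malliavin derivatives of $G(\omega)$ with respect to $B$ and $N$ are
\begin{equation}\label{eq:mall}
D^{(0)}_tG(\omega)=\partial_{e^0_t}G(\omega),\qquad D^{(1)}_tG(\omega)=G(\omega+e^1_t)-G(\omega).
\end{equation}
For the first formula, note that $t\mapsto\partial_{e^0_t}G(x)$ has bounded variation. Approximation by step paths then shows that $\int\psi(t)\partial_{e^0_t}G\,dt$ is the derivative in the direction $(\int_0^\cdot\psi,0)$. With $\Psi_j=(\int_0^\cdot\psi_j,0)$, define the commuting operators
\[
D_jG(x)=\begin{cases}\partial_{\Psi_j}G(x),&c(j)=0,\\[2pt] \sqrt\kappa\int_0^T\psi_j(t)\big(G(x+e^1_t)-G(x)\big)dt,&c(j)=1.\end{cases}
\]
The action of Malliavin derivatives on multiple integrals reads $D_j\chi_\alpha=\sqrt{\alpha_j}\chi_{\alpha-1_j}$. Hence, for $F=G(\omega)$, a finite set $S$ of indices and $D_S=\prod_{j\in S}D_j$,
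\begin{equation}\label{eq:number}
\e|D_SG(\omega)|^2=\sum_\alpha F_\alpha^2\prod_{j\in S}\alpha_j .
\end{equation}

\subsection{Truncation of the basis}

Let $m_b(\alpha)$ be the number of indices $j\in b$ with $\alpha_j>0$. Writing $l$ for the level of $b$, we define
\[
W(\alpha)=\prod_b\ \prod_{j\in b,\ \alpha_j>0}\frac{\alpha_j\,(l+3)\,2^l}{m_b(\alpha)},\qquad
\Lambda_n=\{\alpha:W(\alpha)\le n\},\qquad \cc_nF=\sum_{\alpha\in\Lambda_n}F_\alpha\chi_\alpha .
\]
The denominator $m_b(\alpha)$ distinguishes $\Lambda_n$ from a hyperbolic cross: variables become cheaper when many of the same level are active.

\begin{lemma}\label{lem:count}
The set $\Lambda_n$ is downward closed. If $\alpha\in\Lambda_n$, its support has at most $\log_3n$ elements, each satisfying $2^{l(j)}\le n$. For every $\beta>1$, $\#\Lambda_n\le C_\beta n^\beta$.
\end{lemma}

\begin{proof}
Each factor of $W$ is at least $3$, and $m\mapsto((l+3)2^l/m)^m$ increases on $[0,2^l]$. This gives the first two assertions. Since $\binom{2^l}{m}\le(e2^l/m)^m$,
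\[
\sum_\alpha W(\alpha)^{-\beta}\le\prod_b\Big[1+\sum_{m=1}^{2^l}\Big(\frac{e\,\zeta(\beta)}{l+3}\,(m2^{-l})^{\beta-1}\Big)^m\Big],
\]
where $\zeta(\beta)=\sum_kk^{-\beta}$. For large $l$, the inner sum is at most $2^{-l(\beta-1)}\sum_m2^{-m}m^{\beta-1}$. The product therefore converges, and $\#\Lambda_n\le n^\beta\sum_\alpha W(\alpha)^{-\beta}$.
\end{proof}

\begin{prop}\label{prop:sparse}
Let $1\le s<3/2$ and $\gamma<1$. For $G\in\cg^s(R)$ and $F=G(\omega)$,
\[
\e|F-\cc_nF|^2\le Cn^{-\gamma}.
\]
\end{prop}

\begin{proof}
We may assume that $2s-2\le\gamma<1$. Call $\mathbf m=(\#(S\cap b))_b$ the type of $S$. Let $k=\sum_bm_b\ge1$ and $c_1=\sqrt{2T}\max(1,\sqrt\kappa)$. We claim that, for every $x$,
\begin{equation}\label{eq:type}
\Big(\sum_{S\text{ of type }\mathbf m}|D_SG(x)|^2\Big)^{1/2}\le|\nu_k|\prod_b\frac{(c_12^{-l/2})^{m_b}}{m_b!}.
\end{equation}
Split $S=S^0\cup S^1$ by colour, and let $k_0=\#S^0$.

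\emph{Poisson indices.} Let $c(j)=1$. If $l(j)\ge1$ and $I_j=[a,a')$, set $y=e^1_{a'}$. If $l(j)=0$, set $y=0$. Since $\psi_j$ has mean zero in the first case, in both cases
\[
D_jG(x)=\sqrt\kappa\int_{I_j}\psi_j(t)\int_0^1\partial_{e^1_t-y}G\big(x+y+u(e^1_t-y)\big)\,du\,dt,
\]
and $|e^1_t-y|\le\ind_{I_j}$. Apply this to each $j\in S^1$. For Brownian directions $h_i=(h_i^0,0)$, $i\le k_0$, we get
\begin{equation}\label{eq:pois}
|\partial_\bh D_{S^1}G(x)|\le\nu_k\Big([0,T]^{k_0}\times\prod_{j\in S^1}I_j\Big)\prod_{j\in S^1}c_12^{-l(j)/2}\prod_{i=1}^{k_0}\|h_i^0\|_\infty .
\end{equation}

\emph{Brownian indices.} Take independent random signs $\epsilon_j$. For a block $b$ of colour $0$, let $H_b=\sum_{j\in b}\epsilon_j\Psi_j$. The $\Psi_j$, $j\in b$, have disjoint supports, so $\|H_b\|_\infty\le c_12^{-l/2}$. Let $\bh$ contain $m_b$ copies of $H_b$ for each such block. Then $\partial_\bh D_{S^1}G(x)$ is a polynomial in the signs. For $S^0$ of the prescribed type, its Walsh coefficient on $\prod_{j\in S^0}\epsilon_j$ is $D_{S^0}D_{S^1}G(x)\prod m_b!$, the product being over the blocks of colour $0$. Bessel's inequality and \eqref{eq:pois} thus bound the $\ell^2$ norm over $S^0$, for fixed $S^1$.

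We bound the remaining $\ell^2$ norm over $S^1$ by the $\ell^1$ norm. As $\nu_k$ is symmetric and the intervals of a block are disjoint, the masses in \eqref{eq:pois} add up to at most $|\nu_k|/\prod m_b!$, the product now being over the blocks of colour $1$. This proves \eqref{eq:type}.

\emph{Summation.} Since $\sum_b(l+3)^{-2}\le1$, the multinomial theorem gives $k!\le\prod_bm_b!\,(l+3)^{2m_b}$. Group the multi-indices by their support and use \eqref{eq:number}, \eqref{eq:type} and $m!\le m^m$:
\begin{align*}
\sum_\alpha W(\alpha)^\gamma F_\alpha^2&\le\sum_SW(\ind_S)^\gamma\,\e|D_SG(\omega)|^2\\
&\le R^2\prod_b\Big[1+\sum_{m=1}^{2^l}\Big(c_1^2R^2(l+3)^{4s+1}\,2^{-l(1-\gamma)}\,m^{2s-2-\gamma}\Big)^m\Big].
\end{align*}
Here $m^{2s-2-\gamma}\le1$, and $(l+3)^{4s+1}2^{-l(1-\gamma)}$ is summable in $l$. So the product converges. We conclude because $W>n$ outside $\Lambda_n$.
\end{proof}

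The restriction $s<3/2$ is used only here, to find $\gamma$ with $2s-2\le\gamma<1$.

\section{Numerical scheme}\label{sec:scheme}

\subsection{Picard's approximation}

Let $\Theta^0=0$. Given $\Theta^q=(Y^q,Z^q,U^q)$, set $f^q_r=f(r,\Theta^q_r)$ and
\[
F^q=\xi+\int_0^Tf^q_r\,dr,\qquad Y^{q+1}_t=\e_tF^q-\int_0^tf^q_r\,dr,
\]
and let $(Z^{q+1},U^{q+1})$ be the integrands in the martingale representation of $F^q$.

\subsection{Chaos approximation}

Let $n\ge16$ be a power of $2$ and $t_i=iT/n$. By Lemma \ref{lem:count}, the Haar functions used in $\Lambda_n$ are constant on the cells $[t_i,t_{i+1})$. Let $\omega^n$ be the step path equal to $\omega_{t_i}$ on $[t_i,t_{i+1})$ and to $\omega_T$ at $T$.

Start from $\ov\Theta^0=0$. Given $\ov\Theta^q$, set
\[
\ov f^q_r=f(t_i,\ov\Theta^q_{t_i})\quad(t_i\le r<t_{i+1}),\qquad \ov F^q=g(\omega^n)+\int_0^T\ov f^q_r\,dr .
\]
Estimate the coefficients of $\ov F^q$ on $\Lambda_n$ by the procedure below. Call the result $d=d^{q+1}$, and set
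\begin{equation}\label{eq:scheme}
\ov\Theta^{q+1}_t=\Big(\Xi^d_t-\int_0^t\ov f^q_r\,dr,\ Z^d_t,\ U^d_t\Big).
\end{equation}
Given $d^1,\dots,d^q$, the variable $\ov F^q$ is a function of the increments of $\omega$ on the grid, and so is each $\chi_\alpha$, $\alpha\in\Lambda_n$. Moreover $|\ov F^q|\le K:=R(1+T)$.

\subsection{Monte Carlo approximation}\label{sec:mc}

Let $F$ be a functional of $\omega$ with $|F|\le K$. Set
\[
M=n\,\#\Lambda_n,\qquad \Gamma=\sum_{\alpha\in\Lambda_n}\chi_\alpha^2\ge1,\qquad p=\min(1,4\Gamma/M).
\]
One \emph{round} turns a vector $d\in\rset^{\Lambda_n}$ into a vector $d'$ as follows. Let $H=\max(-K,\min(K,\Xi^d_T))$. Draw $M$ new independent paths $\omega_m$. Draw marks $\iota_m\in\{0,1\}$, conditionally independent, with success probabilities $p(\omega_m)$. Then set
\begin{equation}\label{eq:round}
d'_\alpha=\frac1M\sum_{m=1}^M\Big(H+\frac{\iota_m}{p}\,(F-H)\Big)(\omega_m)\,\chi_\alpha(\omega_m).
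\end{equation}
Thus $F$ is evaluated only on the marked paths. The estimate of the coefficients of $F$ is the result of $J=\lceil\log_4n\rceil$ rounds, starting from $d=0$.

All samples are independent of the path $\omega$ in \eqref{eq:main}. From now on $\e$ includes the average over the samples, and we adjoin them to $\cf_0$.

\section{Convergence results}\label{sec:conv}

We count one operation for each arithmetic operation, comparison, square root, draw of a Gaussian, Poisson or uniform variable, and evaluation of $f$. Evaluations of $g$ are counted separately.

\begin{thm}\label{thm:upper}
Assume $\mathcal H_s$ with $1\le s<3/2$, and let $Q=\lceil2\log n/\log\log n\rceil$. Let $\Theta$ be the solution of \eqref{eq:main}. For every $\delta>0$,
\[
\|\Theta-\ov\Theta^Q\|^2\le Cn^{-1+\delta},\qquad \#\Lambda_n\le Cn^{1+\delta}.
\]
Computing $d^1,\dots,d^Q$ takes on average at most $Cn^{1+\delta}$ evaluations of $g$ and $Cn^{3+\delta}$ operations.
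\end{thm}

Choosing $n$ slightly larger than $\varepsilon^{-2}$ gives the bounds announced in the abstract. The scheme does not use the values of $s$ or $\delta$.

\begin{thm}\label{thm:lower}
Let $s\ge1$ and $R\ge1$. There are $c,C>0$ such that, for every $n\ge2$ and every subspace $V\subset L^2(\cf_T)$ of dimension at most $n$,
\[
\sup_{g\in\cg^s(R)}\operatorname{dist}_{L^2}\big(g(\omega),V\big)\ \ge\ c\,\max\Big(n^{-1/2},\ \exp\big(-C(\log n)^{3/(2s)}\big)\Big).
\]
\end{thm}

When $f=0$ we have $Y_T=\xi$. The bound of Theorem \ref{thm:lower} then applies to every scheme which expands the martingale part of the solution on $n$ functions chosen in advance, however it computes the coefficients. For $s>3/2$, this bound decays more slowly than any power of $n$.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The error has four sources: Picard's iterations, the truncation of the basis, the time grid and the Monte Carlo step. They are estimated in Sections \ref{sec:picard}--\ref{sec:mcerr}. Fix $\gamma\in(0,1)$ and let $\mathcal E_q=\|\Theta^q-\ov\Theta^q\|^2$.

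Lemma \ref{lem:time} gives $\e|F^q-\ov F^q|^2\le C(\mathcal E_q+n^{-\gamma})$. Propositions \ref{prop:reg} and \ref{prop:sparse} give $\e|F^q-\cc_nF^q|^2\le Cn^{-\gamma}$, uniformly in $q$. Since $I-\cc_n$ is a contraction,
\[
\e|\ov F^q-\cc_n\ov F^q|^2\le C(\mathcal E_q+n^{-\gamma}).
\]
Here $\cc_n$ acts on the path $\omega$, the samples being frozen. Apply Lemma \ref{lem:mc} to $\ov F^q$, conditionally on the earlier samples. With $d=d^{q+1}$ we obtain
\[
\e|F^q-\Xi^d_T|^2\le C(\mathcal E_q+n^{-\gamma}).
\]
Now
\[
Y^{q+1}_t-\ov Y^{q+1}_t=\e_t\big(F^q-\Xi^d_T\big)-\int_0^t(f^q_r-\ov f^q_r)\,dr,
\]
and the errors on $Z$ and $U$ are the integrands of this martingale. Doob's inequality, It\^o's isometry and Lemma \ref{lem:time} yield
\[
\mathcal E_{q+1}\le C_1(\mathcal E_q+n^{-\gamma}),
\]
with $C_1\ge2$ independent of $q$ and $n$. As $\mathcal E_0=0$, we get $\mathcal E_Q\le2C_1^Qn^{-\gamma}$.

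For our choice of $Q$ we have $C_1^Q=n^{o(1)}$. Also $Q\log Q\sim2\log n$, so Lemma \ref{lem:picard} gives $\|\Theta-\Theta^Q\|^2\le C/n$. Taking $\gamma>1-\delta$ proves the error bound. The other assertions follow from Lemma \ref{lem:count} and Proposition \ref{prop:cost}.
\end{proof}

\subsection{Picard's iterations}\label{sec:picard}

The factorial rate below is known; see \cite{HKN} for the Brownian case. It is what makes the factor $C_1^Q$ harmless.

\begin{lemma}\label{lem:picard}
For $Q\ge2$, $\|\Theta-\Theta^Q\|^2\le C(C/Q)^{Q-1}$.
\end{lemma}

\begin{proof}
Let $\lambda\ge1$. It\^o's formula for $e^{2\lambda r}|Y_r-Y^{q+1}_r|^2$ and the Lipschitz property of $f$ give
\[
\e\int_0^Te^{2\lambda r}|\Theta_r-\Theta^{q+1}_r|^2dr\le\frac C\lambda\,\e\int_0^Te^{2\lambda r}|\Theta_r-\Theta^q_r|^2dr,
\]
with $C$ independent of $\lambda$. Take $\lambda=Q$ and iterate $Q-1$ times. The weight costs a factor $e^{2QT}$. Conclude with $\|\Theta-\Theta^Q\|^2\le C\,\e\int_0^T|\Theta_r-\Theta^{Q-1}_r|^2dr$, which follows from Doob's inequality.
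\end{proof}

\subsection{Error due to the truncation of the basis}

The next result allows us to apply Proposition \ref{prop:sparse} to every $F^q$ with the same constant. It is proved in Appendix \ref{app}.

\begin{prop}\label{prop:reg}
Assume $\mathcal H_s$ with $1\le s\le2$. There is $R_1$, depending only on $s,R,T,\kappa$, such that the following holds for every $q$.
\begin{itemize}
\item[(i)] Almost surely, $\Theta^q_t=w^q(t,\omega_{\cdot\wedge t})$ for a.e.\ $t$, where $w^q(t,\cdot)\in\cg^s(R_1)$ for every $t$.
\item[(ii)] $F^q=G^q(\omega)$ with $G^q\in\cg^s(R_1)$.
\end{itemize}
\end{prop}

\subsection{Error due to the time grid}

\begin{lemma}\label{lem:time}
Uniformly in $q$,
\[
\e\int_0^T|f^q_r-\ov f^q_r|^2dr+\e|F^q-\ov F^q|^2\le C\Big(\mathcal E_q+\frac{\log n}{n}\Big).
\]
\end{lemma}

\begin{proof}
Let $r\in[t_i,t_{i+1})$. We have $|f^q_r-\ov f^q_r|\le Cn^{-1/2}+R^2|\Theta^q_r-\ov\Theta^q_{t_i}|$. By Proposition \ref{prop:reg}, $Z^q$ and $U^q$ are bounded uniformly in $q$. Hence $\e|Y^q_r-Y^q_{t_i}|^2\le C/n$, and so $\e|Y^q_r-\ov Y^q_{t_i}|^2\le C(\mathcal E_q+1/n)$.

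By \eqref{eq:ZU}, $\ov Z^q$ is a martingale on each cell. Therefore
\[
Z^q_r-\ov Z^q_{t_i}=(Z^q_r-\e_{t_i}Z^q_r)+\e_{t_i}(Z^q_r-\ov Z^q_r).
\]
The second term is controlled by $\mathcal E_q$ after integration in $r$. For the first one, $w^q(r,\omega_{\cdot\wedge t_i})$ is $\cf_{t_i}$-measurable and $w^q(r,\cdot)$ is Lipschitz. So, for a.e.\ $r$,
\[
\e|Z^q_r-\e_{t_i}Z^q_r|^2\le C\,\e\sup_{t_i\le u\le r}|\omega_u-\omega_{t_i}|^2\le C/n .
\]
The same argument applies to $U^q$. Finally $|g(\omega)-g(\omega^n)|\le\nu_1[\omega-\omega^n]$, where $(\nu_k)$ dominates $g$. The Brownian part of $\omega-\omega^n$ has mean square uniform norm $O(\log n/n)$, and its Poisson part has mean square $O(1/n)$ at each time.
\end{proof}

\subsection{Error due to the Monte Carlo approximation}\label{sec:mcerr}

\begin{lemma}\label{lem:mc}
If $|F|\le K$, the vector $d$ obtained after $J$ rounds satisfies
\[
\e|F-\Xi^d_T|^2\le\tfrac43\,\e|F-\cc_nF|^2+3K^2/n .
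\]
Each round evaluates $F$ on average at most $4\,\#\Lambda_n$ times.
\end{lemma}

\begin{proof}
Consider one round, conditionally on its input $d$. Given the path, the bracket in \eqref{eq:round} has mean $F$ and variance $(p^{-1}-1)(F-H)^2$. Hence $\e d'_\alpha=F_\alpha$. Since $\e\Gamma=\#\Lambda_n$ and $\Gamma(p^{-1}-1)\le M/4$,
\[
\sum_{\alpha\in\Lambda_n}\operatorname{Var}d'_\alpha\le\frac1M\,\e\Big[\Gamma\big(F^2+(p^{-1}-1)(F-H)^2\big)\Big]\le\frac{K^2}n+\frac14\,\e|F-H|^2 .
\]
As $|F-H|\le|F-\Xi^d_T|$, orthonormality gives
\[
\e|F-\Xi^{d'}_T|^2\le\e|F-\cc_nF|^2+\frac{K^2}n+\frac14\,\e|F-\Xi^d_T|^2 .
\]
Iterate, and use $4^{-J}\le1/n$. The mean number of marked paths is $M\e p\le4\e\Gamma$.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\Delta$ be the supremum in the statement.

\emph{First bound.} The functionals $x\mapsto\sin x^0(t)$ belong to $\cg^s(R)$. The projection of $\sin B_t$ on the first Brownian chaos is $e^{-t/2}B_t$. Let $V_1$ be the projection of $V$ on this chaos. Then every increment of $B$ lies within $2e^{T/2}\Delta$ of $V_1$.

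The increments on a regular grid of $2n$ steps are orthogonal, with squared norm $T/(2n)$. Since $\dim V_1\le n$, one of them is at squared distance at least $T/(4n)$ from $V_1$. So $\Delta^2\ge Te^{-T}/(16n)$.

\emph{Second bound.} Let $L=\lceil\log_{3/2}(2n)\rceil$. For $\sigma\in\{-1,1\}^L$, set
\[
\ell_\sigma(x)=\sqrt{L/T}\,\sum_{k=1}^L\sigma_k\big(x^0(kT/L)-x^0((k-1)T/L)\big),\qquad \varphi_\sigma=e^{\mathrm i\ell_\sigma(\omega)} .
\]
We have $\e(\varphi_\sigma\ov{\varphi_{\sigma'}})=e^{-|\sigma-\sigma'|^2/2}$. The Gram matrix therefore has row sums $(1+e^{-2})^L\le(4/3)^L$, and its norm is at most $(4/3)^L$. If $P$ is the projection on the complexification of $V$, then
\[
2^{-L}\sum_\sigma\e|P\varphi_\sigma|^2\le n(2/3)^L\le\tfrac12 .
\]
So, for some $\sigma$, one of $\cos\ell_\sigma(\omega)$ and $\sin\ell_\sigma(\omega)$ is at distance at least $1/2$ from $V$.

On the other hand, $|\ell_\sigma(h)|\le a\|h^0\|_\infty$ with $a=2L^{3/2}T^{-1/2}$. For every $k$,
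\[
\frac{(a/R)^k}{k!^s}=\Big(\frac{(a/R)^{k/s}}{k!}\Big)^s\le\exp\big(s(a/R)^{1/s}\big).
\]
Thus $A\cos\ell_\sigma$ and $A\sin\ell_\sigma$ belong to $\cg^s(R)$ for $A=R\exp(-s(a/R)^{1/s})$. Hence $\Delta\ge A/2\ge c\exp(-C(\log n)^{3/(2s)})$.
\end{proof}

\section{Implementation}\label{sec:impl}

\subsection{The algorithm}

\begin{enumerate}
\item List $\Lambda_n$, with pointers from $\alpha$ to the multi-indices $\alpha-1_j$.
\item For $q=0,\dots,Q-1$, set $d=0$ and repeat the following $J$ times.
\begin{enumerate}
\item Draw $M$ paths on the grid. On each, compute $(\chi_\alpha)_{\alpha\in\Lambda_n}$, $H$ and $p$, and draw the mark.
\item On each marked path, compute $\ov\Theta^1,\dots,\ov\Theta^q$ on the grid from $d^1,\dots,d^q$, and then $\ov F^q$.
\item Update $d$ by \eqref{eq:round}.
\end{enumerate}
Store the result as $d^{q+1}$.
\item Return $d^1,\dots,d^Q$.
\end{enumerate}
Formulas \eqref{eq:ZU} and \eqref{eq:scheme} then give the approximate solution on any path, with no further simulation and no further evaluation of $g$.

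\subsection{Complexity}

\begin{prop}\label{prop:cost}
On average, the algorithm uses at most $4QJ\,\#\Lambda_n$ evaluations of $g$ and $Cn(\#\Lambda_n)^2(\log n)^C$ operations.
\end{prop}

\begin{proof}
The first bound follows from Lemma \ref{lem:mc}. As $\Lambda_n$ is downward closed, it can be listed by trying the $O(n)$ possible unit increments of each element found. This costs $n\,\#\Lambda_n(\log n)^C$ operations.

Fix a path and a grid time $t$. The exponent in \eqref{eq:gen} is a polynomial $\mathcal P(\eta)$ of degree two. Each of its coefficients is computed in $O(1)$ operations from the values of the path. The Taylor coefficients $a_\alpha$ of $e^{\mathcal P}$ satisfy
\[
\alpha_ja_\alpha=\partial_j\mathcal P(0)\,a_{\alpha-1_j}+\sum_{j'}\partial_j\partial_{j'}\mathcal P\;a_{\alpha-1_j-1_{j'}} .
\]
Multiplication by the factor associated with a jump time $\tau$ replaces $a_\alpha$ by
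\[
a_\alpha+\kappa^{-1/2}\sum_{c(j)=1}\psi_j(\tau)\,a_{\alpha-1_j}.
\]
Both recursions stay within $\Lambda_n$ and have $O(\log n)$ nonzero terms. So all $\chi_\alpha(t)$, as well as $\Xi^d_t,Z^d_t,U^d_t$, are obtained in $O((1+N_T)\#\Lambda_n\log n)$ operations.

Drawing a path costs $O(n)$, and $\#\Lambda_n\ge cn/\log n$, as one sees by counting the unit multi-indices. Steps (a) and (c) therefore cost on average $M\,\#\Lambda_n(\log n)^C$. Step (b) costs $O(nQ(1+N_T)\#\Lambda_n\log n)$ per marked path. For $k=C\log n$ with $C$ large enough,
\[
M\,\e[p(1+N_T)]\le4(1+k)\#\Lambda_n+M\,\e[N_T\ind_{N_T>k}]\le C\,\#\Lambda_n\log n,
\]
because $N_T$ has exponential moments and $M\le Cn^3$. There are $QJ=O(\log^2n)$ rounds in all.
\end{proof}

\appendix
\section{Technical results: proof of Proposition \ref{prop:reg}}\label{app}

\subsection{A linear estimate}

For $x\in\D$ and $t\le r$, let $X^{t,x}_r=x+\omega_{\cdot\wedge r}-\omega_{\cdot\wedge t}$. This is a Markov process in $\D$. Let $G(x)$ and $\varphi(r,x)$ be measurable and smooth in $x$, each derivative (including that of order zero) being bounded uniformly in $(r,x)$. Define $\mathcal S(G,\varphi)=w=(v,z,u)$ by
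\begin{gather*}
v(t,x)=\e\Big[G(X^{t,x}_T)+\int_t^T\varphi(r,X^{t,x}_r)\,dr\Big],\\
z(t,x)=\partial_{e^0_t}v(t,x),\qquad u(t,x)=v(t,x+e^1_t)-v(t,x).
\end{gather*}
Then $w$ has the same qualitative regularity as $\varphi$, and
\begin{equation}\label{eq:commute}
\partial_\bh\mathcal S(G,\varphi)=\mathcal S(\partial_\bh G,\partial_\bh\varphi).
\end{equation}
Joint measurability is preserved, since directional derivatives are limits of difference quotients.

Let $r>t$. Adding $e^c_r$ to $\omega$ adds $e^c_r$ to $X^{t,x}_{r'}$ if $r'\ge r$, and leaves $X^{t,x}_{r'}$ unchanged if $r'<r$. The Clark--Ocone formula \cite{LSUV} says that the integrands of a differentiable variable are the predictable projections of its Malliavin derivatives. Together with \eqref{eq:mall}, it shows that $w(r,X^{t,x}_r)$ is, for a.e.\ $r$, the solution of the BSDE on $[t,T]$ with terminal value $G(X^{t,x}_T)$ and driver $\varphi(r,X^{t,x}_r)$.

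In particular, Picard's iterates are $\Theta^q_t=w^q(t,\omega_{\cdot\wedge t})$, where
\[
w^0=0,\qquad w^{q+1}=\mathcal S\big(g,f(\cdot,w^q)\big).
\]

For $\lambda\ge1$ and $i=1,2$, set
\[
\|\varphi\|_{(i)}=\sup_{t,x}\Big(\e\int_t^Te^{i\lambda r}|\varphi(r,X^{t,x}_r)|^idr\Big)^{1/i},\qquad
\tn{w}=\sup_{t,x}e^{\lambda t}|v(t,x)|+\|w\|_{(2)} .
\]

\begin{lemma}\label{lem:lin}
There is $c_0$, depending only on $\kappa$, such that for $w=\mathcal S(G,\varphi_1+\varphi_2)$,
\[
\tn w\le c_0\big(e^{\lambda T}\|G\|_\infty+\lambda^{-1/2}\|\varphi_1\|_{(2)}+\|\varphi_2\|_{(1)}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal N^2$ be the supremum over $(t,x)$ of
\[
e^{2\lambda t}v(t,x)^2+\e\int_t^Te^{2\lambda r}(\lambda v^2+z^2+\kappa u^2)(r,X^{t,x}_r)\,dr .
\]
It is finite. Apply It\^o's formula to $e^{2\lambda r}Y_r^2$, where $Y_r=v(r,X^{t,x}_r)$. Use $2v\varphi_1\le\lambda v^2+\lambda^{-1}\varphi_1^2$ and $e^{\lambda r}|v|\le\mathcal N$. This gives
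\[
\mathcal N^2\le e^{2\lambda T}\|G\|_\infty^2+\lambda^{-1}\|\varphi_1\|_{(2)}^2+2\mathcal N\|\varphi_2\|_{(1)}.
\]
Solve this inequality for $\mathcal N$, and note that $\tn w\le(2+\kappa^{-1/2})\mathcal N$.
\end{proof}

From now on we fix $\lambda$ such that $c_0\lambda^{-1/2}R^2\le1/2$.

\subsection{Construction of the dominating measures}

Let $(\nu^g_k)$ dominate $g$. For a partition $\pi$, list the blocks $A_1,\dots,A_m$ by decreasing size $k_1\ge\dots\ge k_m$. We define $\nu_k$ recursively as the symmetrization of
\begin{equation}\label{eq:rec}
2c_0\Big(e^{\lambda T}\nu^g_k+\sum_{\pi:\,m\ge2}R^{m+1}m!^s\ \nu_{k_1}\otimes\nu_{k_2}\otimes\tilde\nu_{k_3}\otimes\dots\otimes\tilde\nu_{k_m}\Big),
\end{equation}
where the $i$-th factor acts on the variables in $A_i$, and
\[
\tilde\nu_j=3\nu_j+\nu_{j+1}(\,\cdot\times[0,T]).
\]
The recursion is well defined. Indeed $k_1,k_2\le k-1$, and a block with $i\ge3$ exists only if $k\ge3$, in which case $k_i+1\le k/3+1\le k-1$. The measures $\nu_k$ do not depend on $q$.

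We prove by induction on $q$ that
\begin{equation}\label{eq:dom}
\tn{\partial_\bh w^q}\le\nu_k[\bh]\qquad(k\ge1,\ \bh\in\D^k).
\end{equation}
This is clear for $q=0$. Assume it for $q$. We have $\partial_\bh z^q=\partial_{(\bh,e^0_t)}v^q$ and $|\partial_\bh u^q|\le2\|\partial_\bh v^q\|_\infty$. Hence \eqref{eq:dom} implies
\begin{equation}\label{eq:sup}
\|\partial_\bh w^q\|_\infty\le\tilde\nu_k[\bh].
\end{equation}

Expand $\partial_\bh f(\cdot,w^q)$ by \eqref{eq:fdb}. Let $\varphi_1$ be the term with one block, and $\varphi_2$ the sum of the others. Then $\|\varphi_1\|_{(2)}\le R^2\nu_k[\bh]$. For a partition with $m\ge2$ blocks, the Cauchy--Schwarz inequality gives
\[
\Big\|\prod_{i=1}^m|\partial_{\bh_{A_i}}w^q|\Big\|_{(1)}\le\|\partial_{\bh_{A_1}}w^q\|_{(2)}\,\|\partial_{\bh_{A_2}}w^q\|_{(2)}\prod_{i\ge3}\|\partial_{\bh_{A_i}}w^q\|_\infty .
\]
We bound the first two factors by \eqref{eq:dom} and the others by \eqref{eq:sup}. Thus a derivative is lost only on the small blocks.

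By \eqref{eq:commute} and Lemma \ref{lem:lin}, $\tn{\partial_\bh w^{q+1}}$ is at most $\frac12\nu_k[\bh]$ plus one half of the measure \eqref{eq:rec} evaluated at $\bh$. Averaging over the permutations of $\bh$ gives \eqref{eq:dom} for $q+1$.

\subsection{Growth of the masses}

Let $A=16\max(1,|\nu_1|,|\nu_2|)$. We show that, if $\rho\ge1$ is large enough,
\begin{equation}\label{eq:mass}
|\nu_k|\le A\,\rho^{(k-2)^+}k!^s\,k^{-4}\qquad(k\ge1).
\end{equation}
This holds for $k\le2$. Let $k\ge3$, and assume \eqref{eq:mass} at all lower orders. Since $s\le2$, each factor of order $j$ in \eqref{eq:rec}, be it $\nu_j$ or $\tilde\nu_j$, has mass at most
\begin{equation}\label{eq:mass2}
4A\,\rho^{j-1}j!^sj^{-2}.
\end{equation}
For the largest block we use \eqref{eq:mass} itself, together with $k_1\ge k/m$.

The total power of $\rho$ is $k-m-1$ if $k_1\ge2$. It is $0$ if $k_1=1$, and then $m=k\ge3$. In both cases it is at most $k-2-m/3$. So the tensor product associated with $\pi$ has mass at most
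\[
(4A)^m\rho^{k-2-m/3}\,(m/k)^4\prod_{i=1}^mk_i!^s\,\prod_{i=2}^mk_i^{-2}.
\]
We now sum over the partitions with $m$ blocks, written as a sum over the sequences of block sizes with weight $k!/(m!\prod k_i!)$. The largest size has $m$ possible positions, and $\sum_jj^{-2}<2$. By \eqref{eq:fact}, the factorials contribute $k!\,(m!\prod k_i!)^{s-1}\le k!^s$. Therefore
\[
|\nu_k|\le2c_0\,\rho^{k-2}k!^sk^{-4}\Big(e^{\lambda T}\,\frac{R^{k+1}k^4}{\rho^{k-2}}+R\sum_{m\ge2}m^5\big(8AR\rho^{-1/3}\big)^m\Big).
\]
The bracket tends to $0$ as $\rho\to\infty$, uniformly in $k\ge3$. This proves \eqref{eq:mass}.

\subsection{Conclusion}

We have $|v^q|\le K$, $|u^q|\le2K$ and $|z^q|\le|\nu_1|$. By \eqref{eq:sup} and \eqref{eq:mass2}, $w^q(t,\cdot)$ therefore belongs to $\cg^s(R')$ for some $R'$. Both $R'$ and the dominating measures $\tilde\nu_k$ are independent of $q$ and $t$. This is assertion (i).

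By Lemma \ref{lem:chain}, the functionals $f(r,w^q(r,\cdot))$ belong to some $\cg^s(R'')$, with dominating measures $\mu_k$ independent of $q$ and $r$. We have $F^q=G^q(\omega)$, where
\[
G^q(x)=g(x)+\int_0^Tf\big(r,w^q(r,x_{\cdot\wedge r})\big)\,dr .
\]
Let $\mu_k^r$ be the image of $\mu_k$ under $(t_i)\mapsto(t_i\wedge r)$. Then $G^q$ is dominated by $\nu^g_k+\int_0^T\mu^r_k\,dr$, whose mass is $|\nu_k^g|+T|\mu_k|$. This proves (ii). \qed

\end{document}
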